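\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The number of non-uniform points of a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of the plane is non-uniform for a complex plane curve if the monodromy group of the projection from it is not the full symmetric group. Pirola and Schlesinger proved that there are finitely many such points. We show that a curve of degree $d$ and geometric genus $g$ has at most $c(d+g)$ of them. The constant $c$ is absolute for curves with simple or ordinary singularities; in general it depends only on the largest difference between the multiplicity of a point and its number of branches. Rational curves show that a linear bound is best possible.
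\end{abstract}
\maketitle

\section{Introduction}
Let $C\subset\PP^2$ be a reduced irreducible complex curve of degree $d\ge2$, and let $\nu:X\to C$ be its normalization, of genus $g$. Given $p\in\PP^2$, we write $p^*$ for the pencil of lines through $p$, which is a line of the dual plane, and $\mu_p\ge0$ for the multiplicity of $C$ at $p$. Projection from $p$ defines a morphism
$$\pi_p:X\longrightarrow p^*\cong\PP^1$$
of degree $n_p=d-\mu_p$, whose monodromy group $G_p$ is a transitive subgroup of the symmetric group $\fS_{n_p}$. The point $p$ is called \emph{uniform} if $G_p=\fS_{n_p}$. A general point is uniform by the uniform position principle, and Pirola and Schlesinger~\cite{PS} proved that the set of non-uniform points is finite. We study how large this set can be.

For $q\in C$ we denote by $\kappa_q$ the multiplicity of $C$ at $q$ minus the number of branches at $q$. Thus $\kappa_q=0$ if all the branches are smooth, for instance at an ordinary multiple point of any multiplicity, and $\kappa_q\le 2$ at any singularity of type $ADE$. Our main result is that the number of non-uniform points grows at most linearly with the degree and the genus.

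\begin{thm}\label{thm:main}
For every integer $A\ge1$ there is a constant $c_A$ with the following property. Let $C\subset\PP^2$ be a reduced irreducible curve of degree $d\ge2$ and geometric genus $g$, such that $\kappa_q\le A$ for all $q\in C$. Then $C$ has at most
$$c_A\,(d+g)$$
non-uniform points.
\end{thm}

All points of $\PP^2$ are counted here, including the smooth and the singular points of $C$. The bound cannot be replaced by $o(d+g)$: together with Example~\ref{ex:rational}, the theorem gives the order of growth for rational curves.

\begin{cor}
For even $d\ge4$, the maximal number of non-uniform points of a rational plane curve of degree $d$ with smooth branches lies between $d-1$ and $c_1d$.
\end{cor}

For a curve in $\PP^n$ one projects from linear spaces of codimension two, and the non-uniform ones form a locus of codimension at least two in the Grassmannian~\cite{PS}. A general plane projection of a smooth curve is nodal, so the theorem also bounds this locus.

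\begin{cor}
Let $X\subset\PP^n$, $n\ge 3$, be a smooth irreducible non-degenerate curve of degree $d$ and genus $g$. A general $(n-3)$-plane is contained in at most $c_1(d+g)$ non-uniform $(n-2)$-planes.
\end{cor}

\begin{rem}
For the points whose monodromy group is contained in the alternating group, we obtain the bound $O(d+g)$ with an absolute constant, whatever the singularities of $C$; see Proposition~\ref{prop:primitive}.
\end{rem}

The proof takes place in the dual plane, where the lines that meet $C$ non-transversally form a divisor of degree $2d+2g-2$. We show that for most non-uniform points $p$, a large part of the intersection of $p^*$ with this divisor lies at singular points of its support. The multiplicities of these singular points are controlled by a polar curve, and an incidence bound then limits the number of such lines $p^*$. The difficult case is that of a decomposable projection, which may have very few multiple tangents. We use the Hodge index theorem on a branched cover of the plane to show that this cannot happen for many points simultaneously.

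\subsection*{Related results and approaches}
The closest earlier work is~\cite{PS}. The idea of relating non-uniform points to lines through singular points of the dual curve appears there and in the work of Yoshihara~\cite{Yos}. Counting the lines through pairs of such singular points only gives a bound of order $(d+g)^4$. Cukierman~\cite{Cuk} proved that a general plane curve has no non-uniform points outside the curve, and Cifani, Cuzzucoli and Moschetti~\cite{CCM} extended the finiteness theorem to smooth hypersurfaces.

Sharper results are known when the projection has non-trivial deck transformations. A smooth curve of degree at least four has at most three Galois points outside the curve and at most four on it~\cite{MY,Yos}, and quasi-Galois points are studied in~\cite{FMT}. These results rely on automorphisms, which an arbitrary non-uniform point does not provide.

Two of our tools are adapted from other contexts. The dyadic use of the Szemer\'edi--Trotter theorem in Lemma~\ref{lm:rich} follows the standard proof of Beck's theorem~\cite{Beck}. Applying the Hodge index theorem to a curve that splits in a cover, as we do in Lemma~\ref{lm:hodge}, is an idea of Nori~\cite{Nori}.

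\smallskip
We do not determine the order of growth for smooth curves. For them our bound is $O(d^2)$, while the Fermat curve has at least $3d+3$ non-uniform points. We also do not know whether the dependence on $A$ is necessary.

\begin{question}
Is there an absolute constant $c$ such that every irreducible plane curve of degree $d$ has at most $cd$ non-uniform points?
\end{question}

\section{Generalities about projections and the dual curve}
Throughout the paper we set
$$r:=2d+2g-2,\qquad\text{so that}\qquad d\le r\le d(d-1).$$
The constants implied by $O(\cdot)$ are absolute, and those implied by $O_A(\cdot)$ depend only on $A$. We use the same letter for a line of $\PP^2$ and for the corresponding point of the dual plane.

We start with the classical bound on multiplicities.

\begin{lm}\label{lm:polar}
A reduced plane curve $B$ of degree $e$ satisfies
$$\sum_{z\in B}\mult_zB\,(\mult_zB-1)\le e(e-1).$$
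In particular, $\sum_{z\in\Sing B}(\mult_zB)^2\le 2e^2$.
\end{lm}
\begin{proof}
A general polar curve of $B$ has degree $e-1$, has no component in common with $B$, and has multiplicity at least $\mult_zB-1$ at $z$. Apply B\'ezout's theorem.
\end{proof}

For $x\in X$, let $\alpha_x$ be the multiplicity of the corresponding branch of $C$, let $T_x$ be its tangent line, and let $\alpha_x+\beta_x$ be the order of contact of the branch with $T_x$. We recall the standard facts on duality, see~\cite[Section~2.4]{GH}. The Gauss map $x\mapsto T_x$ is birational onto the dual curve $C^*$. The branch of $C^*$ given by $x$ has multiplicity $\beta_x$, and its tangent line is $\nu(x)^*$, with order of contact $\alpha_x+\beta_x$. The degree $d^*$ of $C^*$ satisfies $d\le d^*(d^*-1)$, and the Pl\"ucker formulas read
\begin{equation}\label{eq:plucker}
d^*=r-\sum_x(\alpha_x-1),\qquad \sum_x(2\alpha_x+\beta_x-3)=3(d+2g-2).
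\end{equation}
Note that $\kappa_q=\sum_{\nu(x)=q}(\alpha_x-1)$.

\begin{df}[Discriminant]
The \emph{discriminant} of $C$ is the divisor
$$D:=C^*+\sum_{q\in C}\kappa_q\,q^*$$
of degree $r$ in the dual plane. We denote its support by $\Delta$, and we set $m(L):=\mult_LD$.
\end{df}

The description of the dual branches gives
\begin{equation}\label{eq:m}
m(L)=\sum_{x\in\nu^{-1}(L)}\bigl(\operatorname{ord}_x\nu^*L-1\bigr).
\end{equation}
If $\kappa_q\le A$ for all $q$, then $m(L)\le A\mult_L\Delta$. Hence $m(L)\le A$ at the smooth points of $\Delta$, and Lemma~\ref{lm:polar} gives
\begin{equation}\label{eq:squares}
\sum_{L\in\Sing\Delta}m(L)^2\le 2A^2r^2.
\end{equation}

From now on we assume that $d\ge256$. Curves of bounded degree are treated at the end of the paper.

\begin{df}[Admissible points]
A point $p\in\PP^2$ is \emph{admissible} if $\mu_p\le\sqrt d/16$, and $\alpha_x=\beta_x=1$ for all $x\in\nu^{-1}(p)$.
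\end{df}

\begin{lm}\label{lm:admissible}
At most $515\,r$ points are not admissible.
\end{lm}
\begin{proof}
By~\eqref{eq:plucker}, at most $3r$ branches have $(\alpha_x,\beta_x)\ne(1,1)$. A point with $\mu_p>\sqrt d/16$ is singular on $C$, so by Lemma~\ref{lm:polar} there are at most $512\,d$ such points.
\end{proof}

Let $p$ be admissible. Then $n_p\ge d/2$, and $p^*$ is not a component of $\Delta$. For $L\in p^*$, let $\rho_p(L):=n_p-\#\pi_p^{-1}(L)$ be the total ramification of $\pi_p$ over $L$, and let $t_p(L)$ be the number of branches of $C$ centered at $p$ and tangent to $L$. The fiber of $\pi_p$ over $L$ is the divisor $\nu^*L-\sum_{\nu(x)=p}x$. Thus~\eqref{eq:m} and the Riemann--Hurwitz formula yield
\begin{equation}\label{eq:ram}
m(L)=\rho_p(L)+t_p(L),\quad \sum_{L\in p^*}t_p(L)=\mu_p,\quad \sum_{L\in p^*}m(L)=r-\mu_p.
\end{equation}

\smallskip
We will count lines of the dual plane with the Szemer\'edi--Trotter theorem over $\CC$, due to T\'oth~\cite{Toth} and Zahl~\cite{Zahl}. It states that there is a constant $K\ge1$ such that $N$ points and $M$ lines of the complex plane have at most
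$$K\bigl((NM)^{2/3}+N+M\bigr)$$
incidences. We need the following weighted form.

\begin{lm}[Rich lines]\label{lm:rich}
Let $S$ be a finite subset of the complex projective plane. Let $s,E>0$ and $0<\theta\le1$, and let $\omega:S\to[s,\infty)$ satisfy $\sum_{z\in S}\omega(z)^2\le E^2$. Call a line $\ell$ \emph{rich} if
$$\sum_{z\in S\cap\ell,\ z\ne z_0}\omega(z)\ge\theta E\qquad\text{for every }z_0\in\ell.$$
Then the number of rich lines is $O\bigl(Es^{-1}\theta^{-3}+\theta^{-4}\bigr)$.
\end{lm}
\begin{proof}
Let $\varepsilon:=1/(8K)$. Call $z\in S$ heavy if $\omega(z)>\varepsilon\theta E$, and light otherwise. There are at most $(\varepsilon\theta)^{-2}$ heavy points, so at most $(\varepsilon\theta)^{-4}$ lines contain two of them. Let $M$ be the number of the remaining rich lines; it is finite because a rich line contains two points of $S$. On each of these lines the light points have total weight at least $\theta E$.

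For each $u=2^is\le\varepsilon\theta E$ with $i\ge0$, at most $E^2/u^2$ points have weight in $[u,2u)$. Applying the Szemer\'edi--Trotter theorem to each of these sets, we get
\begin{align*}
\theta EM&\le 2K\sum_u\bigl(E^{4/3}M^{2/3}u^{-1/3}+E^2u^{-1}+uM\bigr)\\
&\le 10KE^{4/3}M^{2/3}s^{-1/3}+4KE^2s^{-1}+4K\varepsilon\theta EM.
\end{align*}
The last term equals $\theta EM/2$, so one of the other two is at least $\theta EM/4$. In either case $M=O(Es^{-1}\theta^{-3})$.
\end{proof}

Before turning to upper bounds, we give the examples mentioned in the introduction.

\begin{example}\label{ex:rational}
For even $d\ge4$, consider the curve
$$z(x^{d-1}+y^{d-1})=(xy)^{d/2}.$$
It is irreducible and rational, and its only singularity is an ordinary point of multiplicity $d-1$. For $\zeta^{d-1}=1$ it is preserved by the reflection $(x:y:z)\mapsto(\zeta^{-1}y:\zeta x:z)$, whose center $p_\zeta=(1:-\zeta:0)$ does not lie on the curve. The projection from $p_\zeta$ has degree $d$ and factors through the quotient by this involution, so its monodromy group is imprimitive. This gives $d-1$ non-uniform points.

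Likewise, the Fermat curve of degree $d\ge4$ is preserved by $3d$ reflections that exchange two coordinates up to $d$-th roots of unity. Their centers are non-uniform, and so are the three coordinate points, from which the projection is cyclic.
\end{example}

\section{The bound for primitive monodromy groups}
If $G_p$ is primitive and is not the symmetric group, then certain permutations cannot occur as local monodromies. This forces $p^*$ to avoid the smooth points of a subcurve of $\Delta$. We first count the lines with this property.

\begin{lm}\label{lm:avoid}
Let $B$ be a reduced curve with $C^*\subseteq B\subseteq\Delta$. There are $O(r)$ admissible points $p$ such that every $L\in p^*\cap B$ with $t_p(L)=0$ is a singular point of $B$.
\end{lm}
\begin{proof}
Let $e:=\deg B$, so that $\sqrt d\le d^*\le e\le r$, and let $p$ be as in the statement. The line $p^*$ is tangent only to those branches of $B$ that are dual to branches of $C$ centered at $p$, and it is simply tangent to each of them. Its intersection multiplicity with $B$ at $L$ is therefore $\mult_LB+t_p(L)$. At most $\mu_p$ points of $p^*\cap B$ are smooth on $B$, so
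\begin{equation}\label{eq:avoid}
\sum_{L\in p^*\cap\Sing B}\mult_LB\ \ge\ e-2\mu_p\ \ge\ \frac{7e}{8}.
\end{equation}

Suppose first that $B$ has multiplicity at most $3e/4$ at every point of $p^*$. Then $p^*$ is rich for $S=\Sing B$, $\omega(L)=\mult_LB$, $s=2$, $E=2e$ and $\theta=1/16$. By Lemmas~\ref{lm:polar} and~\ref{lm:rich}, there are $O(e)$ such points $p$.

The multiplicities of two points of $B$ add up to at most $e+1$, so there is at most one point $L_0$ of multiplicity $m_0>3e/4$. Moreover $m_0<e$, since $B$ is not a union of lines. It remains to count the points $p\in L_0$. At most $d$ of them lie on $C$. For each of the others, \eqref{eq:avoid} shows that the singular points of $B$ on $p^*\setminus\{L_0\}$ have total multiplicity at least $e-m_0$. These sets are disjoint for different $p$, and by Lemma~\ref{lm:polar}
$$\sum_{L\in\Sing B\setminus\{L_0\}}\mult_LB\ \le\ e(e-1)-m_0(m_0-1)\ \le\ 2e(e-m_0).$$
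Hence at most $d+2e$ of our points lie on $L_0$.
\end{proof}

\begin{prop}\label{prop:primitive}
\begin{enumerate}
\item[(1)] There are $O(r)$ points $p$ such that $G_p$ is contained in the alternating group $\fA_{n_p}$.
\item[(2)] Suppose that $\kappa_q\le A$ for all $q$, and that $d$ is sufficiently large in terms of $A$. Then there are $O(r)$ non-uniform points $p$ such that $G_p$ is primitive.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lm:admissible} it is enough to count admissible points.

For (1), let $B$ be the union of the components that have odd coefficient in $D$. Then $m(L)\equiv\mult_LB\pmod2$ for every $L$. If $L\in p^*$ is a smooth point of $B$ with $t_p(L)=0$, then $\rho_p(L)$ is odd by~\eqref{eq:ram}, so the local monodromy of $\pi_p$ at $L$ is an odd permutation. Therefore Lemma~\ref{lm:avoid} counts all admissible points with $G_p\subseteq\fA_{n_p}$.

For (2), by (1) we may assume that $G_p$ does not contain $\fA_{n_p}$. We use Jordan's theorem~\cite[Theorems~3.3A and~3.3D]{DM}: for every $k$, a primitive subgroup of $\fS_n$ with a non-trivial element that moves at most $k$ letters contains $\fA_n$, provided $n$ is sufficiently large in terms of $k$. Suppose that $L\in p^*$ is a smooth point of $\Delta$ with $t_p(L)=0$. Then $1\le\rho_p(L)\le A$, so the local monodromy at $L$ is non-trivial and moves at most $2A$ letters. Since $n_p\ge d/2$, this is impossible for large $d$. We conclude by Lemma~\ref{lm:avoid} with $B=\Delta$.
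\end{proof}

\section{The bound for decomposable projections}
Let $\calP$ be the set of admissible points $p$ such that $G_p$ is imprimitive. For each $p\in\calP$ we choose a minimal field strictly between $\CC(p^*)$ and $\CC(X)$. It gives a factorization of $\pi_p$,
$$X\xrightarrow{\ \varphi_p\ }Y_p\xrightarrow{\ \psi_p\ }p^*,\qquad a_p:=\deg\varphi_p\ge2,\quad b_p:=\deg\psi_p\ge2,$$
in which the monodromy group of $\psi_p$ is primitive. The group $G_p$ may now contain transpositions, so $p^*$ may pass through smooth points of $C^*$. We will therefore use only the ramification of $\psi_p$.

\begin{df}[Weight]
For $p\in\calP$ and $L\in p^*$ we set
$$w_p(L):=a_p\bigl(b_p-\#\psi_p^{-1}(L)\bigr).$$
We call $L$ a \emph{branch line} of $p$ if $w_p(L)>0$. The \emph{weight} of $p$ is
$$w_p:=\sum_{L\in p^*}w_p(L)=a_p\bigl(2b_p-2+2g(Y_p)\bigr).$$
\end{df}

Since $\#\pi_p^{-1}(L)\le a_p\cdot\#\psi_p^{-1}(L)$, we have $w_p(L)\le\rho_p(L)$. We also have $w_p(L)\le a_p(b_p-1)$. Thus, for every branch line $L$ of $p$,
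\begin{equation}\label{eq:weight}
a_p\le w_p(L)\le m(L),\qquad w_p(L)\le\frac{w_p}{2},\qquad w_p\ge n_p\ge\frac d2.
\end{equation}
In particular, $p$ has at least two branch lines.

The lower bound $w_p\ge d/2$ is too weak when $g$ is much larger than $d$. We improve it by considering several points at once. Let $k:=\CC(\PP^2)$. Projection from $p$ makes $k$ a purely transcendental extension of $\CC(p^*)$, so
$$k_p:=k\otimes_{\CC(p^*)}\CC(Y_p)$$
is a field of degree $b_p$ over $k$. The Galois group of its Galois closure is the monodromy group of $\psi_p$. The normalization $Z_p$ of $\PP^2$ in $k_p$ is a cone over $Y_p$, and $Z_p\to\PP^2$ is branched exactly along the branch lines of $p$. We say that $p_1,\dots,p_j\in\calP$ are \emph{independent} if $k_{p_1}\otimes_k\dots\otimes_kk_{p_j}$ is a field.

\begin{lm}\label{lm:hodge}
If $p_1,\dots,p_j\in\calP$ are independent, then
$$r\ \le\ 2\sum_{i=1}^jw_{p_i}+\frac{d^2}{b_{p_1}\cdots b_{p_j}}.$$
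\end{lm}
\begin{proof}
We abbreviate the index $p_i$ to $i$. Let $Z$ be the normalization of $\PP^2$ in $k_1\otimes_k\dots\otimes_kk_j$, let $\sigma_i:Z\to Z_i$ be the induced finite maps, and let $H$ be the pull-back to $Z$ of the class of a line. The surface $Z$ is irreducible, and $H^2=b_1\cdots b_j$. We use Mumford's intersection numbers on normal surfaces~\cite{Mum,Sak}.

Away from the branch lines of the $p_i$, the cover $Z\to\PP^2$ is \'etale and is the fiber product of the $Z_i$. The map $\varphi_i$ lifts $\nu$ to $Z_i$, so $\nu$ lifts to a morphism $X\to Z$. Its image $\Gamma$ is birational to $C$ and satisfies $H\cdot\Gamma=d$. The Hodge index theorem gives
\begin{equation}\label{eq:hodge}
\Gamma^2\le\frac{d^2}{b_1\cdots b_j}.
\end{equation}

Let $f:Z'\to Z$ be the minimal resolution, and let $\Gamma'$ be the strict transform of $\Gamma$. Both $f^*K_Z-K_{Z'}$ and $f^*\Gamma-\Gamma'$ are effective exceptional $\mathbb{Q}$-divisors. By adjunction,
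\begin{equation}\label{eq:adj}
2g-2\le(K_{Z'}+\Gamma')\cdot\Gamma'\le(K_Z+\Gamma)\cdot\Gamma.
\end{equation}

We write $K_Z=-3H+R$, where $R$ is the ramification divisor over $\PP^2$, and we let $R_i$ be the ramification divisor of $Z_i\to\PP^2$. If a prime divisor of $Z$ maps to divisors of the $Z_i$ with ramification indices $e_i$, then its own ramification index is $e=\operatorname{lcm}(e_1,\dots,e_j)$. Since $1-1/e\le\sum_i(1-1/e_i)$, we get $R\le\sum_i\sigma_i^*R_i$. None of these divisors contains $\Gamma$.

The divisor $R_i$ consists of $w_i/a_i$ rulings of the cone $Z_i$, counted with multiplicity. The pull-back of a line to $Z_i$ is numerically equivalent to $b_i$ rulings. Therefore
$$R\cdot\Gamma\le\sum_iR_i\cdot\sigma_{i*}\Gamma=\sum_i\frac{w_i}{a_i}\cdot\frac{d}{b_i}\le2\sum_iw_i,$$
because $a_ib_i=n_i\ge d/2$. Combining this with~\eqref{eq:hodge} and~\eqref{eq:adj}, we obtain the stated upper bound for $2g-2+3d$, and hence for $r$.
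\end{proof}

\begin{prop}[Points of small weight]\label{prop:small}
For every integer $j\ge1$, there are at most $j+16j^4r^2/d^2$ points $p\in\calP$ such that
$$b_p^{\,j}\ge\frac{2d^2}{r}\qquad\text{and}\qquad w_p<\frac{r}{4j}.$$
\end{prop}
\begin{proof}
By Lemma~\ref{lm:hodge}, no $j$ such points are independent. Choose a maximal independent set $p_1,\dots,p_h$ of them, so that $h<j$, and let $\Omega$ be the Galois closure over $k$ of $k_{p_1}\otimes_k\dots\otimes_kk_{p_h}$.

Let $p$ be any other point as in the statement. By maximality, $k_p\otimes_k\Omega$ is not a field. The absolute Galois group of $\Omega$ thus acts on the $b_p$ embeddings of $k_p$ through an intransitive normal subgroup of the monodromy group of $\psi_p$. That group is primitive, so the subgroup is trivial, and $k_p$ embeds in $\Omega$. It follows that every branch line of $p$ is a branch line of some $p_i$, and is therefore the line joining $p$ to $p_i$.

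Hence $p$ has fewer than $j$ branch lines. No branch line carries more than half of the weight, so at least two of them satisfy
$$m(L)\ge w_p(L)\ge\frac{w_p}{2j}\ge\frac{d}{4j}.$$
By~\eqref{eq:ram}, each $p_i$ lies on at most $4jr/d$ lines with $m(L)\ge d/(4j)$. So $p$ is the intersection of two lines from a fixed set of at most $4j^2r/d$ lines, and the bound follows.
\end{proof}

When $C$ has singular branches, a branch line may be a smooth point of $\Delta$, and Lemma~\ref{lm:rich} cannot take it into account. The next lemma shows that this affects few points.

\begin{lm}\label{lm:free}
Suppose that $\kappa_q\le A$ for all $q$, let $\delta:=1/(48A)$, and suppose that $r\ge4A^3/\delta^2$. Then at most $4A^2/\delta^2$ points $p\in\calP$ have $\delta r$ or more branch lines that are smooth points of $\Delta$.
\end{lm}
\begin{proof}
Let $I\subset X\times X$ be the diagonal. For $p\in\calP$, consider the effective divisor
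$$V_p:=X\times_{Y_p}X-I$$
on $X\times X$. It does not contain $I$, and it has degree $a_p-1$ over both factors. The general point $(x,x')$ of any component of $V_p$ has $\nu(x)\neq\nu(x')$, and the line joining these points is a general line through $p$. Hence $V_p$ and $V_{p'}$ have no common component if $p\ne p'$. The projection formula and the Riemann--Hurwitz formula give
$$V_p^2=a_p(a_p-2)\bigl(2-2g(Y_p)\bigr)+2-2g\ \ge\ (a_p-1)(2-2g).$$
Let
$$N:=\{(x,x')\in X\times X\mid \nu(x)=\nu(x'),\ \alpha_x\ge2,\ \alpha_{x'}\ge2\},$$
so that $\#N\le\sum_q\kappa_q^2\le Ar$.

Let $L$ be a branch line of $p$ that is a smooth point of $\Delta$. By~\eqref{eq:weight} we have $2\le a_p\le m(L)\le A$. So $L$ does not lie on $C^*$, and it lies on a unique line $q^*\subset\Delta$. All the ramification points of $\pi_p$ over $L$ are then singular branches centered at $q$. Take a ramification point $y$ of $\psi_p$ over $L$. Every point of $\varphi_p^{-1}(y)$ is a ramification point of $\pi_p$. This fiber either contains two distinct points $x,x'$, or is a single point $x=x'$ at which $\varphi_p$ ramifies. In both cases $(x,x')\in V_p\cap N$. Distinct lines $L$ give distinct points of $N$, because $q\ne p$.

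Now suppose that $M\ge1$ points $p$ are as in the statement. For each of them $a_p\le A$, $V_p^2\ge-Ar$, and $V_p$ contains at least $\delta r$ points of $N$. Let $V$ be the sum of these $M$ divisors, and let $v_z$ be the number of them that contain $z\in N$. Then $M\delta r\le\sum_z v_z\le MAr$, and the Cauchy--Schwarz inequality gives
$$V^2\ \ge\ \sum_{z\in N}v_z(v_z-1)-MAr\ \ge\ \frac{M^2\delta^2r}{A}-2MAr.$$
On the other hand, the Castelnuovo--Severi inequality~\cite[Exercise~V.1.9]{Har} gives
$$V^2\le2(MA)^2\le\frac{M^2\delta^2r}{2A}.$$
Comparing the two estimates, we get $M\le4A^2/\delta^2$.
\end{proof}

\begin{prop}\label{prop:imprimitive}
Suppose that $\kappa_q\le A$ for all $q$, and that $d$ is sufficiently large in terms of $A$. Then $\#\calP=O_A(r)$.
\end{prop}
\begin{proof}
We assume that $\sqrt d\ge A$ and that Lemma~\ref{lm:free} applies. We will use Lemma~\ref{lm:rich} with $\omega=m$ and $E=2Ar$ on subsets $S$ of $\Sing\Delta$, which is allowed by~\eqref{eq:squares}. Recall from~\eqref{eq:weight} that, for every $p\in\calP$ and every $L_0\in p^*$,
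\begin{equation}\label{eq:half}
\sum_{L\in p^*,\ L\ne L_0}w_p(L)\ge\frac{w_p}{2}.
\end{equation}

\smallskip
\emph{Points with $a_p\le\sqrt d$.} These satisfy $b_p\ge\sqrt d/2$, and hence $b_p^3\ge2d\ge2d^2/r$. By Proposition~\ref{prop:small} with $j=3$, and since $r\le d^2$, all but $O(r)$ of them have $w_p\ge r/12$. By Lemma~\ref{lm:free}, all but $O_A(1)$ of them have fewer than $r/(48A)$ branch lines that are smooth points of $\Delta$, and each such line has $w_p(L)\le A$. For the points with both properties, \eqref{eq:half} gives
$$\sum_{L\in p^*\cap\Sing\Delta,\ L\ne L_0}m(L)\ \ge\ \frac{r}{24}-\frac{r}{48}\ =\ \frac{r}{48}$$
for every $L_0\in p^*$. So $p^*$ is rich for $S=\Sing\Delta$, $s=2$ and $\theta=1/(96A)$, and there are $O_A(r)$ such points.

\smallskip
\emph{Points with $a_p>\sqrt d$.} Let $j:=\lceil\log_2(2d^2/r)\rceil$. Then
$$b_p^{\,j}\ge2^j\ge\frac{2d^2}{r},\qquad \frac{r}{d^2}<\frac{4}{2^j},\qquad j\le2+\log_2d.$$
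By Proposition~\ref{prop:small}, the number of these points with $w_p<r/(4j)$ is at most $j+64j^42^{-j}r=O(r)$. Let $p$ be one of the others. By~\eqref{eq:weight}, all its branch lines belong to
$$S:=\{L\mid m(L)>\sqrt d\}\subseteq\Sing\Delta.$$
By~\eqref{eq:half}, the line $p^*$ is rich for this set $S$, with $s=\sqrt d$ and $\theta=1/(16Aj)$. The number of such points is therefore
$$O_A\Bigl(\frac{rj^3}{\sqrt d}+j^4\Bigr),$$
which is $O_A(r)$ because $j\le2+\log_2d$ and $r\ge d$.
\end{proof}

It remains to put the cases together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A non-uniform point is non-admissible, or has primitive monodromy group, or belongs to $\calP$. If $d$ exceeds a constant $d_A$ depending only on $A$, then Lemma~\ref{lm:admissible} and Propositions~\ref{prop:primitive} and~\ref{prop:imprimitive} bound the number of points of each kind by $O_A(r)$. Since $r<2(d+g)$, this proves the theorem for $d>d_A$.

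Now fix $d\le d_A$. The pairs $(C,p)$, with $C$ reduced and irreducible of degree $d$, form a quasi-projective variety. This variety has a finite stratification such that the projections $\pi_p$ form a topologically locally trivial family of branched covers over each stratum. The pairs for which $p$ is non-uniform thus form a constructible set. Its fibers over the space of curves are finite by~\cite{PS}, so their cardinalities are bounded. Enlarging $c_A$ accounts for these finitely many degrees.
\end{proof}

\end{document}
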